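\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Aut}{Aut}
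\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{Failure of purity for irregular Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It was proved in \cite{lee-lee} that tautological classes generate the pure part of the cohomology of moduli spaces of irregular parabolic Higgs bundles. This left open whether the cohomology is pure, and so whether Markman's generation theorem extends to wild Hitchin systems. We answer both questions in the negative, on every curve and in every rank $n \geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

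Let $X$ be a smooth connected complex projective curve of genus $g$. The moduli space of stable Higgs bundles on $X$ of coprime rank and degree has pure cohomology. By a theorem of Markman \cite{markman}, its rational cohomology ring is generated by the \emph{tautological classes}, i.e.\ by the K\"unneth components of the Chern classes of a universal bundle. The proofs of the $P=W$ conjecture in \cite{maulik-shen} and \cite{hmms} both rest on this theorem. Here we ask what remains of it when the Higgs field has poles of higher order.

Fix a rank $n \geq 3$, a degree $d$ and a divisor $D = m_1p_1 + \dots + m_Np_N$, with the $p_i$ distinct and $m_i \geq 1$. Let $\xi = (\xi_i)$ be principal parts of $1$-forms, where $\xi_i$ has a pole of order exactly $m_i$ at $p_i$. We study the moduli space $M(D,\xi)$ of Higgs bundles $\varphi: E \to E \otimes K_X(D)$ whose polar part at $p_i$ is conjugate to
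\[
\mathrm{diag}(\xi_i, 0, \dots, 0) + \eta \cdot \id.
\]
The scalar $\eta$ has simple poles and is there to satisfy the residue theorem, see Definition \ref{def-moduli}. For general $\xi$ this is a smooth quasi-projective variety. It is one of the wild Hitchin spaces of Biquard and Boalch \cite{biquard-boalch}. In the language of Diaconescu, Donagi and Pantev \cite{ddp}, it parametrizes \emph{irregular parabolic Higgs bundles} of type $(1,n-1)$ at each pole.

For irregular parabolic Higgs bundles, one also counts as tautological the Chern classes of the graded pieces of the universal flags. The question is whether the cohomology is still pure and generated by tautological classes. There are several reasons to hope so:
\begin{enumerate}
\item J.~C.~Lee and S.~Lee \cite[Theorem 1.2]{lee-lee} proved that tautological classes generate the pure part $\bigoplus_i W_iH^i$. They treat one pole and note that the argument extends to several. Thus generation is equivalent to purity.
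\item For simple poles and full flags the cohomology is pure \cite[\S 3.3]{lee-lee}, see also \cite[Theorem 3.1.8]{oblomkov-yun} for a related generation theorem. The proof of purity uses semiprojectivity, which is not available for poles of higher order.
\item The $P=W$ conjecture has a wild version, supported by the formulas of \cite{hmw} and \cite{ddp}. Finding generators is proposed in \cite{lee-lee} as the first step towards it.
\end{enumerate}

To our knowledge, \cite{lee-lee} is the strongest general result on this question. We show that purity fails.

\begin{theorem} \label{main}
Let $X$, $n \geq 3$ and $d$ be arbitrary. Suppose that $N \geq n+2$, that $m_1 = \dots = m_{n+2} = m \geq 3$, and that
\begin{equation} \label{threshold}
\deg D > \tfrac{1}{2}(3n^2+5n-20).
\end{equation}
Then for $(p_1,\dots,p_N,\xi)$ in a dense Zariski open set there is an odd integer $i$ such that
\[
\Gr^W_j H^i(M(D,\xi),\Q) \neq 0, \qquad \text{where } j = 2\deg D + 4g(n-1) + n^2+5n-18.
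\]
Since $j$ is even, the mixed Hodge structure of $M(D,\xi)$ is not pure.
\end{theorem}

It follows that tautological classes do not generate the cohomology (Corollary \ref{cor-taut}). For $n=3$, condition \eqref{threshold} is automatic. The smallest example given by the theorem has rank three and five triple poles on $\PP^1$, and its dimension is $44$. On $\PP^1$ all tautological classes have even degree, whereas in rank three we find at least $3^{N-5}\binom{m+1}{4}$ independent classes of odd degree (Corollary \ref{cor-line}).

\begin{remark}
Our examples need several poles, and their leading terms are semisimple but not regular. We make no claim about a single pole or about regular semisimple leading terms. Theorem \ref{main} does not contradict the wild $P=W$ conjecture, but it shows that checking that conjecture on tautological classes is not enough.
\end{remark}

The proof counts points over finite fields. Replacing Higgs fields by endomorphisms is a method of \cite{cb-vdb}, \cite{chaudouard} and \cite{mozgovoy-schiffmann}. The truncation by slopes, the use of kernel filtrations and the splitting into local factors follow Schiffmann \cite{schiffmann} and Mellit \cite{mellit}. See \cite{fss} for motivic counts of irregular Higgs bundles. We let Frobenius permute the first $n+2$ poles, as in the equivariant counts of \cite{kisin-lehrer}, and show that the sign representation of $\fS_{n+2}$ occurs in an even weight with \emph{negative} multiplicity.

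Section 2 introduces the moduli spaces and writes their number of points as a sum over bundles with an endomorphism. Section 3 bounds the contribution of the endomorphisms whose eigenspaces have dimension at most $n-2$. Section 4 evaluates the other contributions. Section 5 extracts the sign representation and proves Theorem \ref{main}.

\section{Preliminaries on irregular Higgs bundles}

\subsection{The moduli spaces}
In this subsection the ground field has characteristic zero or greater than $\max(n,N)$. We regard $\xi$ as a generator of the $\OO_D$-module $K_X(D)|_D$, and set
\[
\rho = -\frac{1}{n}\sum_{i=1}^N \Res_{p_i}\xi, \qquad \delta = n^2(g-1)+1+(n-1)\deg D.
\]
We always assume that $\xi$ is \emph{nonresonant}, meaning that
\begin{equation} \label{nonresonant}
k\rho + \sum_{i \in I}\Res_{p_i}\xi \neq 0 \qquad \text{for all } 0<k<n \text{ and all } I \subset \{1,\dots,N\}.
\end{equation}
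This is a nonempty open condition.

\begin{definition} \label{def-moduli}
Let $\eta \in H^0(K_X(D)|_D)$ be the principal part having a simple pole with residue $\rho/N$ at each $p_i$. We denote by $M(D,\xi)$ the moduli space of pairs $(E,\varphi)$, where $E$ is a vector bundle of rank $n$ and degree $d$, and $\varphi: E \to E \otimes K_X(D)$ satisfies
\[
\varphi|_D = \xi e + \eta \cdot \id
\]
for some idempotent $e \in \End(E|_D)$ of rank one.
\end{definition}

Such a pair has no invariant subbundle $E'$ of rank $0<k<n$. Indeed, $e$ would restrict to an idempotent of $E'|_D$ of rank $0$ or $1$ at each pole, and the residue theorem for $\tr(\varphi|_{E'})$ would contradict \eqref{nonresonant}. So every pair is stable and has only scalar automorphisms. The space $M(D,\xi)$ is smooth and quasi-projective, of pure dimension $2\delta$, see \cite{ddp} and \cite[\S 2.1]{lee-lee}.

Let $\widetilde U$ be the variety of all nonresonant $(p_1,\dots,p_N,\xi)$. It is open in a vector bundle over a configuration space of $X$, so it is smooth and geometrically connected. The group $\fS_{n+2}$ acts freely on it by permuting the first $n+2$ poles, and we put $U = \widetilde U/\fS_{n+2}$. The spaces $M(D,\xi)$ are the fibers of a family $\pi: M \to U$. Over $\C$, it is a closed subscheme of the relative moduli space of stable $K_X(D)$-twisted pairs \cite{simpson}.

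\subsection{Masses of vector bundles}

\begin{notation} \label{notation}
Until the proof of Theorem \ref{main}, the curve $X$ is defined over a finite field $\F_{q_0}$ and has a rational point. The letter $q$ denotes a power of $q_0$. We work on $X$ over $\F_q$, with $(D,\xi) \in U(\F_q)$. Constants implied by $O(\cdot)$ may depend on $X$, $n$, $d$ and the $m_i$, but not on $q$ or $(D,\xi)$.

The letter $p$ runs over the closed points of $D$. We write $m_p$ for the multiplicity of $p$, $q_p = q^{\deg p}$, $z$ for a uniformizer, and $R_p = \OO_{X,p}/(z^{m_p})$. A \emph{line} of $E$ at $p$ is a free direct summand of rank one of $E \otimes R_p$. Fix a nontrivial character $\psi: \F_q \to \C^\times$ and set $\psi_p(\theta) = \psi(\Res_p \xi\theta)$ for $\theta \in R_p$, where the residue includes the trace to $\F_q$. The kernel of $\psi_p$ contains no nonzero ideal.
\end{notation}

The \emph{mass} of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes. For example, the extensions of a bundle $B$ by a bundle $A$ have mass $q^{-\chi(B,A)}$, where $\chi(B,A) = \chi(B^\vee \otimes A)$. Let $\zeta(t) = \sum_{Z \geq 0} t^{\deg Z}$ be the zeta function of $X$. By the Siegel formula \cite{harder-narasimhan}, the mass $v_k$ of the bundles of rank $k$ and given degree does not depend on the degree, and
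\begin{equation} \label{siegel}
v_1 = \frac{|\Pic^0(X)|}{q-1}, \qquad v_k = q^{(2k-1)(g-1)}\zeta(q^{-k})\,v_{k-1} \quad (k \geq 2).
\end{equation}
By the Weil bounds, $v_k = q^{k^2(g-1)}(1+O(q^{-1/2}))$.

A bundle is \emph{nonpositive} if it has no subsheaf of positive degree. This property passes to subsheaves and extensions. Nonpositive bundles of rank $k$ and degree $b$ form a bounded family, and we denote their mass by $v^-_{k,b}$.

\begin{lemma} \label{masses}
\begin{enumerate}[(i)]
\item \label{mean} Let $V$ run over the bundles of rank $k \geq 2$ and Euler characteristic $\chi$. Then $\sum_V (q^{h^0(V)}-1)/|\Aut V| = q^\chi v_k$.
\item \label{tail} For $b \leq 0$ we have $v_k - v^-_{k,b} = O(q^{b+k^2g})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bundle with a nonzero section is an extension of a bundle $V'$ of rank $k-1$ by $\OO(Z)$, where $Z$ is the zero divisor of the section. We have $-\chi(V',\OO(Z)) = \chi + (2k-1)(g-1) - k\deg Z$, so (i) follows from \eqref{siegel}.

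A bundle $V$ of degree $b \leq 0$ that is not nonpositive has a subbundle $B$ of rank $0<k'<k$ and degree $b'>0$. Since $\chi(V/B,B) = kb'-k'b-k'(k-k')(g-1)$, these bundles have mass at most
\[
\sum_{0<k'<k}\ \sum_{b'>0} v_{k'}v_{k-k'}\,q^{k'b-kb'+k'(k-k')(g-1)}.
\]
This gives (ii).
\end{proof}

\subsection{From Higgs fields to endomorphisms}

If $(E,\varphi)$ lies in $M(D,\xi)$, then $\varphi$ preserves no proper step of the Harder--Narasimhan filtration of $E$. Hence consecutive slopes differ by at most $\deg K_X(D)$. Tensoring with a line bundle changes $d$ by a multiple of $n$ and does not change $M$. So we may take $d$ as negative as we wish, and we assume that \emph{all these bundles $E$ are nonpositive}.

For $u \in \End(E)$ define
\[
w_p(u) = \sum_{\ell} \psi_p(u_\ell),
\]
where $\ell$ runs over the $u$-invariant lines of $E$ at $p$, and $u_\ell \in R_p$ is the scalar by which $u$ acts on $\ell$.

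\begin{proposition} \label{fourier}
Let $(E,u)$ run over the nonpositive bundles of rank $n$ and degree $d$ with an endomorphism. Then
\begin{equation} \label{count}
|M(D,\xi)(\F_q)| = (q-1)q^{\delta-1}\sum_{(E,u)} \frac{\psi(\rho \tr u)\prod_p w_p(u)}{|\Aut(E,u)|}.
\end{equation}
\end{proposition}

\begin{proof}
The Brauer group of $\F_q$ is trivial, so the left side is $q-1$ times the mass of the pairs $(E,\varphi)$. Fix $E$ and $e$. By Serre duality, $\xi e+\eta\cdot\id$ is the polar part of a Higgs field if and only if the linear form
\[
u \longmapsto \rho\tr u + \sum_p \Res_p\big(\xi\tr(eu)\big)
\]
vanishes on $\End(E)$. In that case the Higgs fields with this polar part form a torsor under $H^1(E^\vee \otimes E)^\vee$. By Riemann--Roch, their number in either case is
\[
q^{n^2(g-1)}\sum_{u \in \End(E)} \psi(\rho\tr u)\prod_p\psi_p(\tr(eu)).
\]
Now sum over $e$. At $p$, the idempotents with image $\ell = R_pv$ are the $v \otimes f$ with $f(v)=1$, and $\tr(eu) = f(uv)$. The functional $f$ runs over a coset of $\ell^\perp$. So the sum of $\psi_p(f(uv))$ is $q_p^{(n-1)m_p}\psi_p(u_\ell)$ if $\ell$ is invariant, and zero otherwise.
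\end{proof}

The characteristic polynomial of $u$ has coefficients in $\F_q$. We call $u$ \emph{small} if all its eigenspaces at the geometric generic point of $X$ have dimension at most $n-2$. Since $n \geq 3$, any other $u$ is uniquely a scalar in $\F_q$ plus an endomorphism of generic rank at most one. By the definition of $\rho$, adding a scalar to $u$ does not change its term in \eqref{count}. Therefore
\begin{equation} \label{splitting}
|M(D,\xi)(\F_q)| = (q-1)q^{\delta}(S_0+S_1+S_2) + (q-1)q^{\delta-1}S_{\mathrm{sm}}.
\end{equation}
Here $S_0$, $S_1$, $S_2$ and $S_{\mathrm{sm}}$ are the parts of the sum in \eqref{count} where $u$ is, respectively, zero, non-nilpotent of rank one, nilpotent of rank one, and small.

\section{Endomorphisms with small eigenspaces}

Put $\kappa = (n-1)^2+1$, which is the largest dimension of the centralizer of a nonscalar $n \times n$ matrix, and put
\[
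c = g\kappa + (n-3)\deg D.
\]
We are going to show that $S_{\mathrm{sm}} = O(q^c)$. Write $u = a+\nu$ for the Jordan decomposition, with $a$ semisimple and $\nu$ nilpotent. Both are polynomials in $u$ with coefficients in $\F_q$, so they act on $E$ and on every $u$-invariant line.

\subsection{Rescaling the nilpotent part}

For $\tau = (\tau_p) \in \prod_p R_p^\times$, set
\[
w^\tau(E,u) = \prod_p\sum_\ell \psi_p(a_\ell+\tau_p\nu_\ell),
\]
where $\ell$ again runs over the $u$-invariant lines at $p$. Thus $w^1(E,u) = \prod_p w_p(u)$.

\begin{lemma} \label{rescaling}
The sum $S_{\mathrm{sm}}$ does not change if $w^1$ is replaced by $w^\tau$.
\end{lemma}

\begin{proof}
Let $\K$ be the function field of $X$ and $\A$ its ring of adeles. The invariant factors of $u$ over $\K$ have constant coefficients, so the generic fiber of $(E,u)$ is isomorphic to $(\K^n,u_0)$ for a matrix $u_0 = a+\nu$ over $\F_q$. We treat each conjugacy class of $u_0$ separately, so that $\psi(\rho\tr u)$ is constant.

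The pairs $(E,u)$ of this type are the $u_0$-stable adelic lattices $\Lambda$ in $\A^n$, modulo $C(\K)$, where $C$ is the centralizer of $u_0$. Let $V_i = \ker\nu^i$. Let $C^+ \subset C$ be the normal subgroup acting trivially on all the $V_i/V_{i-1}$. It is split unipotent, so $C^+(\K)$ is discrete and cocompact in the unimodular group $C^+(\A)$.

Let $\gr\Lambda$ be the collection of lattices that $\Lambda$ induces in the $V_i/V_{i-1}$. It determines $\deg E$. It also determines whether $E$ is nonpositive: powers of $\nu$ embed every graded piece of $E$ in the first one, so $E$ is nonpositive if and only if the first piece is. Hence it suffices to fix $\gr\Lambda$ and to prove that
\begin{equation} \label{adelic}
\sum_{\Lambda \bmod C^+(\K)}\frac{w^\tau(\Lambda)}{|\Stab_{C^+(\K)}\Lambda|}
= \vol\big(C^+(\K)\backslash C^+(\A)\big)\sum_{\Lambda \bmod C^+(\A)}\frac{w^\tau(\Lambda)}{\vol(\Stab_{C^+(\A)}\Lambda)}
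\end{equation}
is independent of $\tau$. The equality in \eqref{adelic} holds because $w^\tau$ is $C^+(\A)$-invariant.

Choose an $a$-stable decomposition $\F_q^n = \bigoplus W_i$ with $V_i = W_1 \oplus \dots \oplus W_i$ and $\nu W_{i+1} \subset W_i$. Lift $\tau$ to a unit idele, and let $\gamma \in \mathrm{GL}_n(\A)$ act on $W_i$ by $\tau^i$. Then $\gamma$ commutes with $a$, and $\gamma^{-1}\nu\gamma = \tau\nu$. So $\Lambda \mapsto \gamma\Lambda$ permutes the $u_0$-stable lattices, preserves $\gr\Lambda$, and satisfies $w^1(\gamma\Lambda) = w^\tau(\Lambda)$. Moreover, $\gamma$ normalizes $C^+(\A)$. It preserves the Haar measure, since the unit ideles form a compact group. Thus the right side of \eqref{adelic} takes the same value at $\tau$ and at $1$.
\end{proof}

\subsection{Bounding the dimension}

In the next two lemmas the ground field $\Bbbk$ is algebraically closed. Fix integers $\lambda_1 \geq \dots \geq \lambda_h \geq 1$ and a flag $0 = V_0 \subset \dots \subset V_h = V$ with $\dim V_i/V_{i-1} = \lambda_i$. Let $\fp \subset \End(V)$ be its stabilizer and $\fn = \{\nu \mid \nu V_i \subset V_{i-1} \text{ for all } i\}$. Note that $\dim\fp-\dim\fn = \sum\lambda_i^2$.

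\begin{lemma} \label{local-dimension}
Let $R = \Bbbk[z]/(z^\mu)$ and $\theta \in R$. The pairs $(\nu,\ell) \in \fn(R) \times \PP(V)(R)$ such that $\nu$ acts on $\ell$ by $\theta$ form a variety of dimension at most $\mu(\dim\fn+\lambda_1-1)$.
\end{lemma}

\begin{proof}
Let $v$ generate $\ell$, and let $\alpha_i \leq \mu$ be the order of vanishing of its image in $(V/V_{i-1}) \otimes R$. Then $0 = \alpha_1 \leq \dots \leq \alpha_h$. The vectors with given orders $\alpha_i$ form a set of dimension at most $\sum_i\lambda_i(\mu-\alpha_i)$. For such a vector, the linear map $\nu \mapsto \nu v$ on $\fn(R)$ has image $\sum_{i<h} z^{\alpha_{i+1}}V_i \otimes R$, whose dimension is
\[
\sum_{i<h}\lambda_i(\mu-\alpha_{i+1}) \ \geq\ \sum_{i \geq 2}\lambda_i(\mu-\alpha_i).
\]
So the pairs $(\nu,v)$ with $\nu v = \theta v$ have dimension at most $\mu\dim\fn+\mu\lambda_1$. It remains to divide by $R^\times$.
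\end{proof}

\begin{lemma} \label{global-dimension}
Let $D' \geq 0$ be a divisor and $\theta \in H^0(\OO_{D'})$. Consider the triples $(E,\nu,\ell)$, where $\nu$ is a nilpotent endomorphism of a bundle $E$ such that $\ker\nu^i/\ker\nu^{i-1}$ has rank $\lambda_i$, and $\ell \subset E|_{D'}$ is a line on which $\nu$ acts by $\theta$. They form a stack of dimension at most
\[
(g-1)\sum\lambda_i^2 + (\lambda_1-1)\deg D'.
\]
\end{lemma}

\begin{proof}
Equip $E$ with the filtration by the subbundles $\ker\nu^i$, and choose a trivialization of the filtered bundle along $D'$. This adds $\deg D' \cdot \dim\fp$ to the dimension. Restriction of $(\nu,\ell)$ to $D'$ now gives a map to a product of the varieties of Lemma \ref{local-dimension}.

Deformations within a fiber of this map are governed by the complex
\[
\fp_E(-D') \xrightarrow{\ [\nu,\,\cdot\,]\ } \fn_E(-D'),
\]
placed in degrees $0$ and $1$. At the generic point the kernel is the centralizer of $\nu$, which has dimension $\sum\lambda_i^2$. So the cokernel is torsion, and the second hypercohomology vanishes. The automorphism groups are open in affine spaces of dimension $h^0$. Hence the fibers have dimension at most
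\[
h^1-h^0 = -\chi\big((\fp_E/\fn_E)(-D')\big) = (g-1+\deg D')\sum\lambda_i^2.
\]
Adding $\deg D' \cdot (\dim\fn+\lambda_1-1)$ and subtracting $\deg D' \cdot \dim\fp$ gives the bound.
\end{proof}

\begin{proposition} \label{small}
We have $S_{\mathrm{sm}} = O(q^c)$.
\end{proposition}

\begin{proof}
By Lemma \ref{rescaling} we may average over $\tau$. The average of $\psi_p(\tau_p\theta)$ is $1$ if $\theta = 0$, is $-1/(q_p-1)$ if $\ord\theta = m_p-1$, and is zero otherwise.

Let $\mathcal Y_k$ be the locus of triples $(E,u,(\ell_p))$, with $(E,u)$ as in $S_{\mathrm{sm}}$ and each $\ell_p$ invariant, such that $\nu_{\ell_p} \in (z^{m_p-1})$ for all $p$ and $\nu_{\ell_p} \neq 0$ at exactly $k$ geometric points of $D$. Then
\[
|S_{\mathrm{sm}}| \leq 2^N\sum_{k=0}^N q^{-k}\,\mathrm{mass}\big(\mathcal Y_k(\F_q)\big).
\]
As $(D,\xi)$ varies, the $\mathcal Y_k$ form a constructible subset of a stack of finite type over $U$, which is the quotient of a scheme by a general linear group. So the mass is $O(q^{\dim\mathcal Y_k})$, uniformly in $(D,\xi)$. It remains to prove that $\dim\mathcal Y_k \leq c+k$.

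Over $\overline\F_q$, the bundle $E$ is the direct sum of the generalized eigenbundles of $u$, and each invariant line lies in one summand. The scalars $\nu_{\ell_p}$ depend on $k$ parameters. The eigenvalues of $u$ depend on at most $\kappa'$ parameters, where $\kappa' \leq \kappa$ is the dimension of the generic centralizer of $u$. Fix all these parameters and apply Lemma \ref{global-dimension} to each summand, with $D'$ the part of $D$ whose lines lie in that summand. Each summand has $\lambda_1 \leq n-2$, and the numbers $\sum\lambda_i^2$ add up to $\kappa'$. The dimension is therefore at most
\[
k+\kappa'+(g-1)\kappa'+(n-3)\deg D \ \leq\ k+c. \qedhere
\]
\end{proof}

\section{Endomorphisms of rank at most one}

From now on we write $r = n-2 \geq 1$.

\subsection{Computing the local factors}

Let $u$ be nilpotent of generic rank one. In a suitable basis at $p$ it is $z^j\varepsilon_{1n}$, where $\varepsilon_{1n}$ is the elementary matrix and $j$ is the order of vanishing of $u$. We write $w_p[j]$ for the corresponding value of $w_p(u)$. Define polynomials $F_1(q,t) = 1+q+\dots+q^r+t$ and, for $\mu \geq 2$,
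\[
F_\mu(q,t) = q^{r(\mu-1)}(q+\dots+q^r) + \sum_{j=1}^{\mu-2}\big(q^{r(\mu-j)}-q^{r(\mu-1-j)}\big)t^j + q^rt^{\mu-1}+t^\mu.
\]
At $t=1$ the sums telescope, and for all $\mu \geq 1$ we get
\begin{equation} \label{AB}
A_\mu(q) := F_\mu(q,1) = 1+\sum_{j=0}^{r}q^{r(\mu-1)+j}, \qquad
B_\mu(q) := \frac{\partial F_\mu}{\partial t}(q,1) = \mu+\sum_{i=1}^{\mu-1}q^{ri}.
\end{equation}
Observe that $A_{m_p}(q_p) = 1+|\PP^{n-2}(R_p)|$.

\begin{lemma} \label{local-factor}
With $x = q_p^{1-n}t$ we have $(1-x)\sum_{j \geq 0}w_p[j]\,x^j = F_{m_p}(q_p,t)$. The average of $w_p[\ord f]$ over $f \in R_p^{n-1}$ is $A_{m_p}(q_p)$.
\end{lemma}

\begin{proof}
Write $Q = q_p$ and $\mu = m_p$, and let $e_1,\dots,e_n$ be the basis. Suppose first that $j=0$. The line spanned by $v$ is invariant with eigenvalue $\theta$ when $v_ne_1 = \theta v$. The lines with $\theta = 0$ are those with $v_n = 0$, and there are $Q^{r(\mu-1)}(1+\dots+Q^r)$ of them.

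If $\theta \neq 0$, then $v_2,\dots,v_n$ are not units, so we may take $v_1 = 1$. The conditions become $v_n = \theta$, $\theta^2 = 0$, and $\theta v_i = 0$ for $1<i<n$. When $\theta^2 = 0$ they have $Q^{r\ord\theta}$ solutions. The sum of $\psi_p(\theta)$ over all $\theta$ of a given order less than $\mu-1$ is zero, and for order $\mu-1$ it is $-1$. So these lines contribute $-Q^{r(\mu-1)}$ if $\mu \geq 2$, and nothing if $\mu = 1$.

For $0<j<\mu$, the eigenvalue is divisible by $z^j$, and we meet the same problem modulo $z^{\mu-j}$. Each line modulo $z^{\mu-j}$ has $Q^{(r+1)j}$ lifts. For $j \geq \mu$, every line is invariant with eigenvalue zero. Altogether,
\[
w_p[j] = \begin{cases}
Q^{r(\mu-1)+j}(Q+\dots+Q^r) & \text{if } j \leq \mu-2,\\
Q^{(r+1)(\mu-1)}(1+\dots+Q^r) & \text{if } j = \mu-1,\\
Q^{(r+1)(\mu-1)}(1+\dots+Q^{r+1}) & \text{if } j \geq \mu.
\end{cases}
\]
Substituting these values in $w_p[0]+\sum_{j=1}^\mu(w_p[j]-w_p[j-1])x^j$ gives $F_\mu(Q,t)$. For $j \leq \mu$, the proportion of vectors $f$ with $\ord f \geq j$ is $Q^{(1-n)j}$. So the average is the value at $t=1$.
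\end{proof}

\subsection{Summing over the bundles}

Set $F_D(t) = \prod_p F_{m_p}(q_p,t^{\deg p})$.

\begin{proposition} \label{rank-one}
If $d$ is sufficiently negative, there are numbers $a_q$ and $b_q$, independent of $(D,\xi)$, such that
\[
S_0+S_1+S_2 = a_q\prod_p|\PP^{n-1}(R_p)| + b_qF_D(1) - v_1v_{n-1}F_D'(1) + O(q^{-1}).
\]
\end{proposition}

\begin{proof}
Clearly $S_0 = v^-_{n,d}\prod_p|\PP^{n-1}(R_p)|$.

In $S_1$ we have $E = H \oplus L$, where $u$ vanishes on $H$ and acts on the line bundle $L$ by some $b \in \F_q^\times$. An invariant line lies in one of the two summands, so $w_p(u) = |\PP^{n-2}(R_p)|+\psi(b\Res_p\xi)$. Expand $\psi(\rho b)\prod_pw_p(u)$ and sum over $b$. By \eqref{nonresonant} with $k=1$, every character sum that appears equals $-1$. Hence $S_1$ is $-F_D(1)$ times the mass of the nonpositive pairs $(H,L)$ of total degree $d$, and this mass is independent of $(D,\xi)$.

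We turn to $S_2$. Put $H = \ker u$ and $L = E/H$. The pair $(E,u)$ amounts to an extension of $L$ by $H$ together with a nonzero map $f: L \to H$. The bundle $E$ is nonpositive if and only if $H$ is. Write $w(f) = \prod_pw_p[\ord_pf]$, which depends only on $f|_D$ and is $O(q^{(n-1)\deg D})$. Then $S_2 = \sum_{y=0}^{|d|}T(y)$, where
\[
T(y) = \sum_{L,H}\frac{q^{-\chi_y}}{|\Aut L|\,|\Aut H|}\sum_{f \neq 0}w(f).
\]
Here $\deg L = -y$, the bundle $H$ is nonpositive of rank $n-1$ and degree $d+y$, and
\[
\chi_y = \chi(L,H) = d+ny-(n-1)(g-1).
\]
Let $Y = \lfloor 2|d|/5 \rfloor$. Call a quantity \emph{negligible} if it is $O(q^{c_1-|d|/5})$ with $c_1$ independent of $d$.

\smallskip\noindent
\emph{The range $y>Y$.} Since $n \geq 3$, the number $q^{-\chi_y}$ is negligible. So we may include $f=0$ in the inner sum. Let $h = h^1(L^\vee \otimes H(-D))$. If $h=0$, then $\Hom(L,H)$ has dimension $\chi_y$ and surjects onto $\Hom(L|_D,H|_D)$. In that case $q^{-\chi_y}\sum_fw(f) = F_D(1)$ by Lemma \ref{local-factor}. In general $\dim\Hom(L,H) \leq \chi_y+h$, so
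\[
q^{-\chi_y}\sum_fw(f) = F_D(1)+O\big(q^{(n-1)\deg D}(q^h-1)\big).
\]
By Serre duality and Lemma \ref{masses}\ref{mean}, the sum of $(q^h-1)/|\Aut H|$ over all bundles $H$ of this rank and degree is $q^{(n-1)\deg D-\chi_y}v_{n-1}$. This is negligible. Thus, up to a negligible error,
\begin{equation} \label{range-one}
T(y) = v_1v^-_{n-1,d+y}F_D(1).
\end{equation}

\smallskip\noindent
\emph{The range $y \leq Y$.} Let $Z$ be the zero divisor of $f$, and write $w(Z) = w(f)$. Then $H$ is an extension of a bundle $H'$ of rank $n-2$ by $L(Z)$. Riemann--Roch gives
\[
\chi(H',L(Z))+\chi_y = (n-1)\deg Z-(2n-3)(g-1).
\]
If $H$ is nonpositive, then $\deg Z \leq y$. Conversely, if $\deg Z \leq y$ and $H'$ is nonpositive, then so is $H$. Now $\deg H' = d+2y-\deg Z \leq -|d|/5$. By Lemma \ref{masses}\ref{tail}, the bundles $H'$ that are not nonpositive have negligible mass. So, up to a negligible error,
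\[
T(y) = q^{(2n-3)(g-1)}v_1v_{n-2}\sum_{\deg Z \leq y}q^{(1-n)\deg Z}w(Z).
\]
Sum over $0 \leq y \leq Y$. Each $Z$ with $\deg Z \leq Y$ is counted $Y+1-\deg Z$ times. There are $O(q^k)$ effective divisors of degree $k$, uniformly in $k$, and $n \geq 3$. So we may extend the sum to all $Z$ with a negligible error. By Lemma \ref{local-factor},
\[
G(t) := \sum_{Z \geq 0}w(Z)(q^{1-n}t)^{\deg Z} = \zeta(q^{1-n}t)F_D(t).
\]
Hence, up to a negligible error,
\begin{equation} \label{range-two}
\sum_{y=0}^YT(y) = q^{(2n-3)(g-1)}v_1v_{n-2}\big((Y+1)G(1)-G'(1)\big).
\end{equation}

The right sides of \eqref{range-one} and \eqref{range-two} are combinations of $F_D(1)$ and $F_D'(1)$ with coefficients independent of $(D,\xi)$. The coefficient of $F'_D(1)$ is $-q^{(2n-3)(g-1)}v_1v_{n-2}\zeta(q^{1-n})$, which is $-v_1v_{n-1}$ by \eqref{siegel}. Finally, fix $d$ so negative that all the negligible errors are $O(q^{-1})$.
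\end{proof}

\section{Comparing degrees and weights}

A point $x = (D,\xi) \in U(\F_q)$ determines a conjugacy class $\sigma_x$ in $\fS_{n+2}$, through the action of Frobenius on the first $n+2$ poles. A cycle of length $k$ corresponds to a closed point of degree $k$, and the remaining poles are rational. By \eqref{splitting} and Propositions \ref{small} and \ref{rank-one},
\begin{equation} \label{estimate}
|M_x(\F_q)| = \Phi_q(\sigma_x)+O(q^{\delta+c}),
\end{equation}
where $\Phi_q$ is the class function
\[
\Phi_q = (q-1)q^\delta\Big(a_q\prod_p|\PP^{n-1}(R_p)|+b_qF_D(1)-v_1v_{n-1}F_D'(1)\Big).
\]
We denote by $\langle\,\cdot\,,\cdot\,\rangle$ the usual inner product of class functions.

\begin{proposition} \label{sign}
We have $\langle\Phi_q,\sgn\rangle = -(q-1)q^\delta v_1v_{n-1}\,\Theta(q)\prod_{i>n+2}A_{m_i}(q)$, where
\[
\Theta(q) = \sum_{i=1}^{m-2}q^{2ri}(q^{ri}-1)\prod_{j=0}^{r}\big(q^{r(m-1)+j}-q^{ri}\big).
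\]
\end{proposition}

\begin{proof}
Given a function $f$ on the positive integers, let $f_s$ be the class function on $\fS_s$ that multiplies the values of $f$ at the cycle lengths. The cycle index formula reads
\begin{equation} \label{cycle-index}
\sum_{s \geq 0}\langle f_s,\sgn\rangle\,y^s = \exp\sum_{k \geq 1}(-1)^{k-1}f(k)\frac{y^k}{k}.
\end{equation}
If $f(k) = \sum\alpha^k$ for $n$ numbers $\alpha$, the right side is $\prod(1+\alpha y)$, and its coefficient of $y^{n+2}$ is zero. Both $|\PP^{n-1}(R_p)|$ and $A_m(q_p)$ are sums of $n$ monomials in $q_p$. So the first two terms of $\Phi_q$ are orthogonal to $\sgn$. For the same reason, so are the terms of $F'_D(1)$ in which the derivative falls on one of the last $N-n-2$ poles.

For the other terms, take $f(k) = F_m(q^k,t^k)$ in \eqref{cycle-index} and differentiate at $t=1$. The result is
\[
\prod_\alpha(1+\alpha y)\cdot\sum_\beta\frac{\beta y}{1+\beta y},
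\]
where $\alpha$ and $\beta$ run over the monomials of $A_m(q)$ and $B_m(q)$ in \eqref{AB}, with multiplicity. The coefficient of $y^{n+2}$ is $-\sum_\beta\beta^2\prod_\alpha(\alpha-\beta)$. The monomials $\beta = 1$ and $\beta = q^{r(m-1)}$ occur among the $\alpha$, so they contribute zero. The remaining ones give $\Theta(q)$.
\end{proof}

The sum $\Theta$ is empty for $m \leq 2$, and this is where the hypothesis $m \geq 3$ enters. The next lemma turns the minus sign in Proposition \ref{sign} into odd cohomology.

\begin{lemma} \label{odd}
Let $l$ be a prime not dividing $q_0$, and let $U' \subset U$ be a dense open set on which all the sheaves $R^i\pi_!\overline\Q_l$ are lisse. Suppose that
\[
\langle\Phi_q,\sgn\rangle = -\sum_{w>c'}n_wq^w+O(q^{c'})
\]
for a real number $c' \geq \delta+c$, where the sum is finite and the $w$ and $n_w$ are nonnegative integers. Then for every closed point $x$ of $U'$, the space $\bigoplus_{i \text{ odd}}H^i_c(M_{\bar x},\overline\Q_l)$ has at least $n_w$ Frobenius eigenvalues of weight $2w$.
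\end{lemma}

\begin{proof}
Fix an isomorphism $\overline\Q_l \cong \C$. By \cite[3.3.1 and 3.4.1]{weil2}, the irreducible constituents of the $R^i\pi_!\overline\Q_l$ on $U'$ are pure. Let $f$ be the virtual character of $\pi_1(U')$ formed by the constituents of weight greater than $2c'$, each taken with the sign $(-1)^i$. By the trace formula and \eqref{estimate},
\begin{equation} \label{trace}
f(\Fr_x) = \Phi_q(\sigma_x)+O(q^{c'}) \qquad \text{for all } x \in U'(\F_q).
\end{equation}
Suppose $x,x' \in U'(\F_q)$ have $\sigma_x = \sigma_{x'}$. Then $f(\Fr_x^k)-f(\Fr_{x'}^k) = O(q^{kc'})$ as $k \to \infty$. The left side is a linear combination of $k$-th powers of numbers of absolute value greater than $q^{c'}$, so it vanishes. In particular $f(\Fr_x) = f(\Fr_{x'})$.

Since $\widetilde U$ is geometrically connected, the map $\pi_1(U') \to \fS_{n+2} \times \widehat\Z$ is surjective. Let $\gamma$ and $\gamma'$ have the same image. By the Chebotarev density theorem, in any given finite quotient of $\pi_1(U')$ their conjugacy classes are the Frobenius classes of two points over one and the same large field $\F_q$. As $f$ is $l$-adically continuous, we get $f(\gamma) = f(\gamma')$.

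Matrix coefficients of distinct irreducible representations are linearly independent. Hence every irreducible representation with nonzero multiplicity in $f$ factors through $\fS_{n+2} \times \widehat\Z$. It is then the tensor product of an irreducible representation $\chi$ of $\fS_{n+2}$ with the character sending Frobenius to some number $\alpha$. Let $n_{\chi,\alpha} \in \Z$ be its multiplicity in $f$.

For large $q = q_0^k$, every class of $\fS_{n+2}$ is of the form $\sigma_x$ with $x \in U'(\F_q)$. So \eqref{trace} gives
\[
\sum_\alpha n_{\sgn,\alpha}\,\alpha^k = -\sum_{w>c'}n_wq_0^{kw}+O(q_0^{kc'}).
\]
Therefore $n_{\sgn,q_0^w} = -n_w$. This constituent has weight $2w$, and it must occur at least $n_w$ times in the sheaves $R^i\pi_!\overline\Q_l$ with $i$ odd.
\end{proof}

We can now return to the complex numbers.

\begin{proof}[Proof of Theorem \ref{main}]
Spread out $X$, a point of $X$, and the family $\pi: M \to U$ over a finitely generated subring $R \subset \C$ in which $l \cdot N!$ is invertible. Apply resolution of singularities to the generic fiber of $\pi$. We obtain a dense open set $U'_R \subset U_R$ over which $M$ is the complement of a relative normal crossings divisor in a smooth projective family.

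Over $U'_R$ the sheaves $R^i\pi_!\overline\Q_l$ are lisse. Moreover, the numbers $\dim\Gr^W_jH^i_c$ are the same for all fibers, where $W$ refers to Hodge theory at complex points and to Frobenius at points over finite fields. Indeed, both filtrations come from the spectral sequence formed by the cohomology of the smooth projective strata, see \cite{poids}. Choose a closed point of $\operatorname{Spec}R$ over which $U'_R$ is nonempty, and let $\F_{q_0}$ be its residue field. We are now in the setting of Notation \ref{notation}.

The polynomial $\Theta$ is monic, with leading term coming from $i = m-2$. Its degree is
\[
3r(m-2)+r(r+1)(m-1)+\tfrac12r(r+1) = r(n+2)m-\tfrac12r(n+11).
\]
Each $A_{m_i}$ is monic of degree $rm_i$, and $(q-1)v_1v_{n-1} = q^{g\kappa-(n-1)^2}(1+O(q^{-1/2}))$. So Proposition \ref{sign} gives $\langle\Phi_q,\sgn\rangle = -q^w+O(q^{w-1/2})$, where
\begin{align*}
w &= \delta+g\kappa-(n-1)^2+(n-2)\deg D-\tfrac12(n-2)(n+11)\\
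&= \delta+c+\deg D-\tfrac12(3n^2+5n-20).
\end{align*}
By \eqref{threshold}, the integer $w$ is greater than $\delta+c$. Hence Lemma \ref{odd} applies with $c' = w-\tfrac12$.

We conclude that, for every complex point of $U'_R$, some group $H^i_c(M(D,\xi),\Q)$ of odd degree has a nonzero piece of weight $2w$. By Poincar\'e duality, $H^{4\delta-i}(M(D,\xi),\Q)$ has a nonzero piece of weight
\[
4\delta-2w = 2\deg D+4g(n-1)+n^2+5n-18. \qedhere
\]
\end{proof}

\begin{corollary} \label{cor-taut}
In the setting of Theorem \ref{main}, the ring $H^\bullet(M(D,\xi),\Q)$ is not generated by K\"unneth components of Chern classes of algebraic vector bundles on $M(D,\xi) \times X$. In particular, it is not generated by tautological classes. Moreover, no $\C^\times$-action makes $M(D,\xi)$ semiprojective.
\end{corollary}

\begin{proof}
On a smooth variety, Chern classes of algebraic vector bundles lie in the pure part $\bigoplus_iW_iH^i$. As $X$ is projective, the same holds for their K\"unneth components. The pure part is a subring, and it is a proper one by Theorem \ref{main}. For the last claim, recall that smooth semiprojective varieties have pure cohomology \cite{hrv}.
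\end{proof}

\begin{corollary} \label{cor-line}
Let $X = \PP^1$, $n=3$, $N \geq 5$ and $m_1 = \dots = m_5 = m \geq 3$. For general $(p_1,\dots,p_N,\xi)$,
\[
\sum_{i \text{ odd}}\dim H^i(M(D,\xi),\Q) \ \geq\ 3^{N-5}\binom{m+1}{4}.
\]
\end{corollary}

\begin{proof}
Here $c=0$, and \eqref{siegel} gives $v_1 = 1/(q-1)$ and $v_2 = 1/((q-1)^2(q^2-1))$. In terms of Gaussian binomial coefficients, Proposition \ref{sign} becomes
\[
\langle\Phi_q,\sgn\rangle = -q^\delta\prod_{j>5}\big(1+q^{m_j-1}+q^{m_j}\big)\cdot\sum_{i=1}^{m-2}q^{4i}\binom{i}{1}_q\binom{m-i}{2}_q.
\]
All coefficients of this polynomial are nonpositive, and all exponents that occur are greater than $\delta$. So Lemma \ref{odd} applies with $c' = \delta$, and
\[
\sum_wn_w = 3^{N-5}\sum_{i=1}^{m-2}i\binom{m-i}{2} = 3^{N-5}\binom{m+1}{4}.
\]
We pass to $\C$ and to ordinary cohomology as in the proof of Theorem \ref{main}.
\end{proof}

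\end{document}
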